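\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bF}{\hat{\mathbf F}}
\newcommand{\bG}{\hat{\mathbf G}}
\allowdisplaybreaks

\begin{document}
\title{Successive Refinement with Noisy Cribbing:\\ Single-Letter Regions and Uncomputability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A source is described to two decoders, and the decoder with the coarser description cribs the reconstruction of the other. Asnani, Permuter and Weissman found the rate regions when the crib is a deterministic function of that reconstruction. We replace the function by an arbitrary discrete memoryless channel. For strictly-causal and causal cribbing we give single-letter rate regions. For non-causal cribbing we prove that no single-letter characterization exists: no algorithm can approximate the least common rate to within any fixed number of bits. The proof builds instances in which every good code has to copy data along permutations of the time axis, and then applies the undecidability of subgroup tests. As consequences, hybrid coding is suboptimal at every finite order, and the optimal performance in two open point-to-point problems, non-causal empirical coordination and non-causal state communication, is uncomputable.
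\end{abstract}

\section{Introduction}
Cribbing, introduced by Willems and van der Meulen \cite{WvdM}, lets one terminal of a network observe the symbols produced by another. Asnani, Permuter and Weissman \cite{APW} brought it to the successive refinement problem of Equitz and Cover \cite{EC}, building on the implicit communication model of Cuff and Zhao \cite{CZ}. In their setting Decoder 2 observes a deterministic function of the reconstruction of Decoder 1. They found single-letter rate regions for non-causal, strictly-causal and causal observation. Kopetz, Permuter and Shamai \cite{KPS} added a conferencing link, again with a deterministic crib.

Noisy observation has been studied in the literature on empirical coordination. There the common rate is zero and the first terminal knows the source. The cases of a strictly-causal or causal observer were solved in the works of Le Treust \cite{LT}, Larrousse, Lasaulce and Bloch \cite{LLB}, and Larrousse, Lasaulce and Wigger \cite{LLW}. For a non-causal observer, Cuff and Schieler \cite{CS} gave an inner bound based on hybrid coding \cite{MLK}. It is tight for a perfect channel, for lossless decoding, and for independent source and channel \cite{LT2}, but the general case has remained open \cite[Remark V.5]{LT}. So has the related problem of communicating a channel state known non-causally to the encoder. That problem is solved for Gaussian channels \cite{SCCK}, and its causal version is solved in general \cite{CKM}.

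This paper determines which results of \cite{APW} survive when the crib is noisy. The strictly-causal and causal regions remain single-letter for every channel. These two results combine the forward encoding of \cite{APW,CZ} with the Gelfand--Pinsker auxiliary variable used in \cite{LT,LLB,LLW}. Our main result concerns non-causal cribbing, where the region turns out to be \emph{uncomputable}. The same follows for the two open problems above.

Multi-letter schemes are known to beat the Han--Kobayashi bound \cite{NXY} and Marton's bound \cite{HLL}. Such results exclude one formula and leave room for another. Undecidability is known for network coding, where the network is part of the input and the question is exact solvability \cite{Li,KY}, and for channels with memory \cite{EPG}. Here the network is fixed, the source and channel are memoryless with finite alphabets, and even approximation is impossible. We know of no earlier result of this kind. The one deep theorem that we import is the undecidability of subgroup tests, due to Bowen, Chapman, Lubotzky and Vidick \cite{BCLV} and Bowen, Chapman and Vidick \cite{BCV}, which builds on $\mathrm{MIP}^*=\mathrm{RE}$ \cite{JNVWY}. The suboptimality of hybrid coding is proved without it.

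Section \ref{sec:problem} defines the problem and lists the results. Section \ref{sec:regions} derives the rate regions, and Section \ref{sec:unc} proves uncomputability. Section \ref{sec:special} treats special cases, and Section \ref{sec:conc} concludes. Three lemmas are proved in the appendices.

\section{Problem Definitions and Main Results}
\label{sec:problem}
All alphabets are finite, logarithms are to base 2, and $[n]=\{1,\dots,n\}$. We write $A$ and $B$ for the reconstructions of Decoders 1 and 2, which are $\hat X_1$ and $\hat X_2$ in \cite{APW}. An \emph{instance} consists of a source distribution $P_X$, a cribbing channel $W(z|a)$, and distortion measures $d_1(x,a)\ge0$ and $d_2(x,b)\ge 0$.

\begin{definition}
In a $(2^{nR_0},2^{nR_1},n)$ code, the encoder maps the i.i.d.\ source $X^n$ to messages $T_0\in[2^{nR_0}]$ and $T_1\in[2^{nR_1}]$. Decoder 1 maps $(T_0,T_1)$ to $A^n$. The memoryless channel $W$ turns $A^n$ into the crib $Z^n$. Decoder 2 produces $B_i$ as a function of $(T_0,Z^d)$, where $d=n$ (non-causal), $d=i-1$ (strictly-causal) or $d=i$ (causal).
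\end{definition}

\begin{definition}
The regions $\mathcal R^{nc}$, $\mathcal R^{sc}$ and $\mathcal R^{c}$ are the closures of the sets of nonnegative tuples $(R_0,R_1,D_1,D_2)$ for which some code of the respective kind satisfies
\begin{equation}\label{eq:dist}
\frac1n\sum_{i=1}^n\E\, d_1(X_i,A_i)\le D_1,\qquad \frac1n\sum_{i=1}^n\E\, d_2(X_i,B_i)\le D_2 .
\end{equation}
\end{definition}

\begin{definition}
The \emph{$n$-letter hybrid coding region} $\mathcal H_n$ is the set of nonnegative tuples satisfying \eqref{eq:dist} and
\[
n(R_0+R_1)\ge I(X^n;V,A^n),\qquad nR_0\ge I(X^n;V)-I(V;Z^n)
\]
for some distribution $P_X^nP_{V,A^n|X^n}W^n$ and some function $B^n=f(V,Z^n)$.
\end{definition}

Table \ref{tab} summarizes the results, with distortion constraints omitted.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|}
\hline
 & Deterministic crib \cite{APW} & Arbitrary channel $W$\\ \hline
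Non-causal & $R_0+R_1\ge I(X;A,B)$ & closure of $\bigcup_n\mathcal H_n$ (Theorem \ref{thm:nc})\\
 & $R_0\ge I(X;Z,B)-H(Z)$ & uncomputable (Theorem \ref{thm:main})\\ \hline
Strictly-causal & $R_0+R_1\ge I(X;A,U)$ & $R_0+R_1\ge I(X;U,V,A)$ (Theorem \ref{thm:sc})\\
$B=f(U)$ & $R_0\ge I(X;Z,U)-H(Z|U)$ & $R_0\ge I(X;U,V)-I(V;Z|U)$\\ \hline
Causal, $B=f(U,Z)$ & as in the row above & as in the row above (Theorem \ref{thm:c})\\ \hline
\end{tabular}
\medskip
\caption{Rate regions with deterministic and with noisy cribbing}
\label{tab}
\end{table}

We use the covering, conditional typicality, joint typicality and support lemmas, and the Csisz\'ar sum identity, as stated in \cite{EGK}. We also need three standard facts.

\begin{lemma}\label{lem:std}
\begin{enumerate}
\item[(a)] (Shearer \cite{CGFS}) Let $T$ be a random array. Let $J$ be a random set of its coordinates, independent of $(T,C)$, which contains each coordinate with probability $1/t$. Then $H(T|C)\le tH(T_J|J,C)$.
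\item[(b)] (Functional representation \cite{EGK}) For any pair $(T,C)$, one can write $T$ as a function of $C$ and a finite random variable independent of $C$.
\item[(c)] $H(T|C)\le H(T|C,G)+H(T|C,G')+I(G;G'|C)$.
\end{enumerate}
\end{lemma}
Part (c) is a rearrangement of $I(G;G'|C)\ge I(T;G'|C)-H(T|C,G)$.

\section{Successive Refinement with Noisy Cribbing}
\label{sec:regions}
\subsection{Non-causal Cribbing}
\begin{theorem}\label{thm:nc}
$\mathcal R^{nc}$ is the closure of $\bigcup_n\mathcal H_n$.
\end{theorem}
\begin{proof}
\emph{Achievability:} Use the scheme of Theorem \ref{thm:sc} below, with one block and constant $U$. Decoder 2 decodes the $V$ codeword and then applies $f$ to it and to the crib. This achieves $\mathcal H_1$. Applied to groups of $n$ symbols, it achieves $\mathcal H_n$.

\emph{Converse:} A code of length $n$ gives a point of $\mathcal H_n$ on taking $V=T_0$.
\end{proof}

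\subsection{Strictly-Causal Cribbing}
\begin{theorem}\label{thm:sc}
$\mathcal R^{sc}$ is the set of nonnegative tuples such that
\begin{align}
R_0+R_1&\ge I(X;U,V,A),\label{eq:sum}\\
R_0&\ge I(X;U,V)-I(V;Z|U),\label{eq:common}
\end{align}
$\E\, d_1(X,A)\le D_1$ and $\E\, d_2(X,B)\le D_2$, for some distribution $P_XP_{U,V,A|X}W$ and some function $B=f(U)$. It suffices to take $|\mathcal U|\le|\mathcal X|+4$ and $|\mathcal V|\le|\mathcal X||\mathcal A|+2$.
\end{theorem}
\begin{proof}
\emph{Achievability:} As in \cite{APW}, the crib of each block announces the $U$ codeword of the next block. Here the announcement is protected by a layer of $V$ codewords. We may assume that \eqref{eq:sum} and \eqref{eq:common} are strict. Choose $R_U>I(X;U)$, $R_V>I(X;V|U)$ and $R_A>I(X;A|U,V)$ with
\begin{equation}\label{eq:split}
R_U+R_V+R_A<R_0+R_1,\qquad R_U+R_V-R_0<I(V;Z|U).
\end{equation}
\begin{itemize}
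\item \emph{Codebook Generation:} Use $L$ blocks of length $n$ with independent codebooks. Draw codewords $U^n(m)$, $m\in[2^{nR_U}]$, from $P_U$. On each of them superimpose codewords $V^n(m,m',l)$, with $m'\in[2^{nR_U}]$ and $l\in[2^{nR_V}]$, from $P_{V|U}$. On each of these superimpose codewords $A^n(m,m',l,t)$, $t\in[2^{nR_A}]$, from $P_{A|U,V}$.

\item \emph{Encoding:} Let $m_b$ be the first index whose $U$ codeword is jointly typical with source block $b$, and put $m_{L+1}=1$. In block $b$, choose the first $l_b$, and then the first $t_b$, for which $V^n(m_b,m_{b+1},l_b)$ and $A^n(m_b,m_{b+1},l_b,t_b)$ preserve joint typicality. The first $nR_0$ bits of $(m_{b+1},l_b,t_b)$ go into $T_0$ and the rest into $T_1$. The index $m_1$ is added to $T_0$ at an extra rate $R_U/L$.

\item \emph{Decoding:} Decoder 1 outputs the chosen $A$ codeword. Decoder 2 enters block $b$ knowing $m_b$ and outputs $f(U_i(m_b))$ at time $i$. At the end of the block it looks for the unique pair $(m',l)$ that agrees with the common bits and whose $V$ codeword is jointly typical with $U^n(m_b)$ and the crib. This gives $m_{b+1}$.

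\item \emph{Distortion Analysis:} By the covering and conditional typicality lemmas, with probability tending to one the encoder succeeds and the chosen codewords are jointly typical with the source and the crib. If $R_U+R_V\le R_0$, there are no competing pairs.

Otherwise, condition on the source and the $U$ codebooks. For each pair $(m',l)$ consider a modified encoder that skips this codeword, with the same channel noise. If the actual encoder succeeds with another pair, the two encoders produce the same bits and crib. The skipped codeword is independent of the bits and crib of the modified encoder. Given these, it is jointly typical with $U^n(m_b)$ and that crib with probability at most $2^{-n(I(V;Z|U)-\epsilon)}$, where $\epsilon$ vanishes with the typicality parameter. At most $2^{n(R_U+R_V-R_0)}+1$ pairs agree with the common bits of their own modified encoder. By \eqref{eq:split} the error probability vanishes, and joint typicality gives the distortions. Finally let $L\to\infty$.
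\end{itemize}

\emph{Converse:} Put $U_i=(T_0,Z^{i-1})$ and $V_i=X_{i+1}^n$. Then $(X_i,U_i,V_i)-A_i-Z_i$ is a Markov chain, and $B_i$ is a function of $U_i$. We have
\begin{align*}
n(R_0+R_1)&\ge I(X^n;T_0,T_1)\overset{(a)}{=}I(X^n;T_0,T_1,A^n,Z^n)\overset{(b)}{\ge}\sum_i I(X_i;U_i,V_i,A_i),\\
\sum_iI(X_i;U_i,V_i)&\overset{(b)}{=}I(X^n;T_0)+\sum_iI(X_i;Z^{i-1}|T_0,X_{i+1}^n)\overset{(c)}{\le}nR_0+\sum_iI(V_i;Z_i|U_i).
\end{align*}
Here (a) uses the Markov chain $X^n-(T_0,T_1)-(A^n,Z^n)$, (b) uses the chain rule and the independence of the source symbols, and (c) uses the Csisz\'ar sum identity. Adjoining a uniform time index to $U$ gives \eqref{eq:sum}, \eqref{eq:common} and the distortion constraints.

For the cardinalities, apply the support lemma to $U$, preserving $P_X$, both distortions and both rate bounds. Then apply it to $V$ for each $u$, preserving $P_{X,A|U=u}$ and the two rate bounds. With these cardinalities the region is closed.
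\end{proof}

\subsection{Causal Cribbing}
\begin{theorem}\label{thm:c}
$\mathcal R^{c}$ is the region of Theorem \ref{thm:sc} with $B=f(U,Z)$ in place of $B=f(U)$.
\end{theorem}
\begin{proof}
In the scheme, Decoder 2 outputs $f(U_i(m_b),Z_i)$. In the converse, $B_i$ is a function of $(U_i,Z_i)$. Nothing else changes.
\end{proof}

\section{Uncomputability of the Non-causal Region}
\label{sec:unc}
In every instance of this section, the source is uniform on an alphabet whose size is a power of two, $W$ is rational, and $d_1,d_2$ take values in $\{0,1\}$.

\begin{theorem}\label{thm:main}
There is an algorithm that, given a Turing machine and an integer $\rho\ge1$, outputs an instance and a rational $\delta>0$ such that:
\begin{enumerate}
\item[(i)] if the machine halts, then $(0,\log|\mathcal X|,0,0)\in\mathcal R^{nc}$;
\item[(ii)] if it does not halt, then $\mathcal R^{nc}$ contains no tuple with $R_0\le\rho$ and $D_1,D_2\le\delta$, whatever $R_1$ is.
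\end{enumerate}
In particular, no algorithm approximates the least common rate at zero distortions to within a fixed additive constant on all instances.
\end{theorem}

\begin{note}[No single-letter characterization]
Suppose that membership in $\mathcal R^{nc}$ were equivalent to the existence of a p.m.f.\ on a finite set satisfying finitely many non-strict linear inequalities among its entropies, its probabilities and $R_0,R_1,D_1,D_2$. Suppose also that the set and the inequalities could be computed from the instance. Theorems \ref{thm:sc} and \ref{thm:c} have this form, since Markov chains and functional dependence are entropy inequalities. By compactness, a fine enough grid would certify non-membership whenever it holds. Theorem \ref{thm:main} would then let us enumerate the non-halting machines, which is impossible.
\end{note}

The reduction passes through a problem about permutations.

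\begin{definition}
A \emph{test} consists of a nonempty finite set $\mathcal E$, a set $\mathcal L$ of triples $(a,b,c)\in\mathcal E^3$ with $a\notin\{b,c\}$, and a nonempty family $\mathcal F$ of subsets of $\mathcal E$. Given permutations $(\sigma_e)_{e\in\mathcal E}$ of $[n]$, a point $i$ is \emph{good} if
\[
\sigma_b(\sigma_a(i))=\sigma_c(i)\ \text{ for all }(a,b,c)\in\mathcal L,\qquad\text{and}\qquad\{e:\sigma_e(i)=i\}\in\mathcal F .
\]
The \emph{defect} of $(\sigma_e)$ is the fraction of points that are not good.
\end{definition}

\begin{lemma}[from \cite{BCLV,BCV}]\label{lem:tests}
From a Turing machine one can compute a test and a rational $\lambda>0$ with the following property. If the machine halts, some family of permutations of some $[n]$ has defect $0$. Otherwise every family, for every $n$, has defect at least $\lambda$.
\end{lemma}

Appendix \ref{app:tests} states the cited theorem and derives this form of it. The rest of the section proves the following.

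\begin{theorem}\label{thm:red}
From a test, a rational $\lambda>0$ and an integer $\rho\ge1$ one can compute an instance and a rational $\delta>0$ such that, for every $n$:
\begin{enumerate}
\item[(i)] if some family of permutations of $[n]$ has defect $0$, then a non-causal code of length $n$ achieves $(0,\log|\mathcal X|,0,0)$;
\item[(ii)] if $\mathcal H_n$ contains a tuple with $R_0\le\rho$ and $D_1,D_2\le\delta$, then some family of permutations of $[n]$ has defect less than $\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:red}, with $\rho+1$, to the test of Lemma \ref{lem:tests}. Output the instance and $\delta/2$, and use Theorem \ref{thm:nc}.
\end{proof}

\subsection{The Instance}
We first describe the idea. At each time the channel evaluates some polynomials at random points. Decoder 2 must report evaluations of other polynomials, at points of its own choice. If the polynomial sent at one time equals the one requested at another, Decoder 2 can simply forward what it received. The channel supplies exactly as many bits as are requested, and we show that forwarding is then essentially the only way to succeed. So a good code defines permutations of the time axis along which data are copied. Independent source symbols cannot be copies of each other, and this forces the relations in $\mathcal L$. Finally, $d_2$ cannot depend on $A$, so we use a table of random keys to make Decoder 2 answer for the polynomials that Decoder 1 really chose. Polynomial hashing and random keys are borrowed from unconditionally secure authentication \cite{WC}.

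\emph{Parameters:} The \emph{slots} are the elements $u$ of the disjoint union of $\mathcal E$ and $\mathcal L$. Let $\nu$ be their number. The \emph{origin} of a slot is $o(e)=e$ for $e\in\mathcal E$, and $o(r)=a$ for $r=(a,b,c)\in\mathcal L$. Each slot $u$ has two \emph{ports}, written $u$ and $u^*$. We also number the ports $p=1,\dots,2\nu$.

Let $\Delta\ge6\nu$ be an integer and let $k$ be a multiple of $12\nu$ with $2^k\ge\nu\Delta$. Both are fixed at the end of the proof. Let $\F$ be the field with $2^k$ elements, and let $[z]_w$ denote the first $w$ coordinates of $z\in\F$ in a fixed binary basis. Fix disjoint sets $\mathcal Q_u\subset\F$ of size $\Delta$, one for each slot. For a port $p$ and a \emph{color} $\chi\in\{-1,0,1\}$, define the weight
\[
w(p,\chi)=k-(3p+\chi-2)\frac{k}{12\nu}.
\]
The weights are distinct multiples of $k/(12\nu)$ in $(k/2,k]$. Put $w_0=\sum_pw(p,0)$ and $m=\nu k+w_0\le3\nu k$.

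\emph{Configurations:} All polynomials are in $\F[s]$. A \emph{configuration} $\gamma$ consists of polynomials $\xi^e$ ($e\in\mathcal E$) and $N^u$ ($u$ a slot) of degree less than $\Delta$, and, for each port $p$, a polynomial $M^p$ of degree less than 2 and two colors $\chi^p,\bar\chi^p$. We call the $\xi^e$ \emph{atoms}. We require that
\begin{itemize}
\item $\chi^{e^*}=-\chi^e$ and $\bar\chi^{e^*}=-\bar\chi^e$ for $e\in\mathcal E$, and all colors of the other ports are $0$;
\item $\{e\in\mathcal E:\chi^e=\bar\chi^e\}\in\mathcal F$, and $N^e=\xi^e$ for every $e$ in this set.
\end{itemize}
The first rule gives $\sum_pw(p,\chi^p)=\sum_pw(p,\bar\chi^p)=w_0$. A configuration defines a \emph{sent} polynomial $\phi^p$ and a \emph{requested} polynomial $\psi^p$ at each port. For $e\in\mathcal E$ and $r=(a,b,c)\in\mathcal L$, they are
\begin{equation}\label{eq:bundles}
\begin{array}{c|c|c}
p&\phi^p&\psi^p\\ \hline
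e,\ e^*&\xi^e&N^e\\
r&N^a+s^\Delta\xi^b&N^r+s^\Delta N^b\\
r^*&\xi^a+s^\Delta\xi^c&N^r+s^\Delta N^c
\end{array}
\end{equation}
Let $\Gamma$ be the set of configurations, and put
\[
L=\lceil\log|\Gamma|\rceil,\qquad \ell=8\nu k(\rho+4+m+2L),\qquad\delta=1/(m+\ell).
\]

\emph{Source:} A source symbol consists of atoms $\xi^e$, a polynomial $Y^p$ of degree less than 2 for each port, and \emph{keys} $K_{\gamma,t}\in\{0,1\}^\ell$ for $\gamma\in\Gamma$ and $t\in[L]$. All of these are independent and uniform.

\emph{Decoder 1:} A symbol $A$ is a pair $(\gamma,\kappa)$ with $\gamma\in\Gamma$ and $\kappa\in(\{0,1\}^\ell)^L$. We set $d_1=0$ if the atoms of $\gamma$ are those of the source and $\kappa=(K_{\gamma,t})_{t\in[L]}$, and $d_1=1$ otherwise. Every source symbol admits an $A$ with $d_1=0$, because $\mathcal F$ is nonempty.

\emph{Cribbing channel:} The channel draws independent uniform \emph{seeds} $Q^u\in\mathcal Q_u$, $S^p\in\F$ and $\theta\in[L]$. It outputs the seeds together with the $m+\ell$ bits
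\[
F^u=N^u(Q^u),\qquad G^p=\big[M^p(S^p)+(S^p)^2\phi^p(S^p)\big]_{w(p,\chi^p)},\qquad\kappa_\theta .
\]
The $G^p$ are concatenated into one string of length $w_0$.

\emph{Decoder 2:} A symbol $B$ consists of a \emph{slot claim} $(\hat Q^u,\hat F^u)\in\mathcal Q_u\times\F$ for each slot, a \emph{port claim} $(\hat S^p,\hat G^p)$ for each port, and a pair $(\hat\theta,\hat\kappa)\in[L]\times\{0,1\}^\ell$. Here $\hat S^p\in\F$, and $\hat G^p$ is a string of at most $k$ bits. The claims are \emph{correct for} $\gamma$ if, for all $u$ and $p$,
\[
\hat F^u=\xi^{o(u)}(\hat Q^u),\qquad\hat G^p=\big[Y^p(\hat S^p)+(\hat S^p)^2\psi^p(\hat S^p)\big]_{w(p,\bar\chi^p)} .
\]
We set $d_2=0$ if the claims are correct for some $\gamma$ that has the atoms of the source and satisfies $K_{\gamma,\hat\theta}=\hat\kappa$. Otherwise $d_2=1$.

\subsection{Achievability}
Let $(\sigma_e)$ have defect 0. Subscripts denote time. Put $\pi_e=\pi_{e^*}=\sigma_e$, and put $\pi_r=\sigma_b$ and $\pi_{r^*}=\sigma_c$ for $r=(a,b,c)$. Three colors suffice to color any cycle of length at least two properly. So we can choose $\chi^e_i$ such that $\chi_{\sigma_e(i)}^e\ne\chi^e_i$ whenever $\sigma_e(i)\neq i$. The encoder sends the whole source to Decoder 1, which sets
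\[
N^e_{\sigma_e(i)}=\xi^e_i,\qquad N^r_{\sigma_c(i)}=\xi^a_i,\qquad M^p_i=Y^p_{\pi_p(i)},\qquad\bar\chi^p_{\pi_p(i)}=\chi^p_i .
\]
Then $\chi^e_i=\bar\chi^e_i$ exactly when $\sigma_e(i)=i$, so these data form a configuration at every time. Decoder 1 outputs it with its row of keys, and $d_1=0$.

By \eqref{eq:bundles} and $\sigma_c=\sigma_b\sigma_a$, we have $\psi^p_{\pi_p(i)}=\phi^p_i$ for all $i$ and $p$. Hence $(S^p_i,G^p_i)$ is a correct port claim at time $\pi_p(i)$. Likewise the pair $(Q^u,F^u)$ received at time $\pi_{u^*}(i)$ is a correct slot claim at time $i$. Decoder 2 forwards these pairs and takes $(\hat\theta,\hat\kappa)=(\theta,\kappa_\theta)$ at each time. Then $d_2=0$, which proves Theorem \ref{thm:red}(i).

\subsection{Converse}
Assume the hypothesis of Theorem \ref{thm:red}(ii). From now on $Y,N,Q,S,F,G$ denote whole arrays over the $n$ times. Let $\Xi$ be the array of source atoms and $\Omega=(\Xi,Y)$. Let $\bF$ and $\bG$ be the arrays of slot claims and port claims. \emph{Constants in $O(\cdot)$ are computable from the test, $\rho$ and $\Delta$. They do not depend on $n$ or $k$.} Thus $O(n)$ bits are negligible next to $kn$ bits.

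The first lemma, proved in Appendix \ref{app:keys}, disposes of the keys and of the times at which a distortion is nonzero.

\begin{lemma}\label{lem:core}
There are a random variable $V$, configurations $\gamma_1,\dots,\gamma_n$ with atoms $\Xi$, and claims $(\bF,\bG)$ that are correct for them at all times, with the following properties. The variables $(V,\Omega)$, $Q$ and $S$ are independent. The configurations are functions of $(V,\Omega)$, their colors are functions of $V$, and the claims are functions of $(V,\Omega,Q,S)$. With $\Lambda=(V,Q,F)$,
\begin{align}
H(\bF,\bG|\Lambda,S,G)&=O(n),\label{eq:dec}\\
H(\Omega|\Lambda,S,G)&\ge H(\Omega)-nm-O(n).\label{eq:equiv}
\end{align}
\end{lemma}

Put $\omega=(V,\Omega,Q)$. It determines $\Lambda$ and the configurations. We can keep $\omega$ fixed and \emph{run} the channel and the claims with other seeds in place of $S$. The bound \eqref{eq:dec} holds for any run whose seeds are uniform and independent of $\omega$. Let $S'$ be an independent copy of $S$, and let primes refer to the run with seeds $S'$.

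\subsubsection{The requested polynomials are almost independent of $Y$}
\begin{lemma}\label{lem:two}
We have $I(G;G'|\Lambda,S,S')=O(n)$ and $H(Y|\Xi,N,\Lambda)\ge H(Y)-O(n)$.
\end{lemma}
\begin{proof}
Fix values of $V$ and $\Omega$. Fix two possible arrays $\hat q,\hat q'$ of evaluation points for slot claims, and let $\mu(\hat q,\hat q')$ be the number of entries in which they differ. Let $\mathcal C(\hat q,\hat q')$ be the number of values $\tilde\Omega$, possible under this $V$, that give the same $G$ and $G'$ as $\Omega$ and the same correct slot claims at $\hat q$ and $\hat q'$. We bound its mean over $(S,S')$.

Assign the ports $e,e^*$ to the atom $\xi^e$, the port $r=(a,b,c)$ to $\xi^b$, and the port $r^*$ to $\xi^c$. Suppose that $\tilde\xi_i^e\ne\xi^e_i$. At every port assigned to this atom, the two polynomials $M+s^2\phi$ then differ by a nonconstant polynomial of degree at most $2\Delta+1$. At a uniform point their first $w$ bits agree with probability at most $(2\Delta+1)2^{-w}$. These events are independent over times, ports and runs.

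Let $w_{ie}\le2\nu k$ be the total weight $\sum_p w(p,\chi_i^p)$ of the ports assigned to $\xi^e_i$. Let $t_{ie}\le2\nu$ be the number of distinct points at which $\hat q$ and $\hat q'$ evaluate this atom. Exactly $2^{k(\Delta-t_{ie})}$ atoms agree with $\xi^e_i$ at those points. Hence
\[
\E\,\mathcal C(\hat q,\hat q')\le2^{H(Y)}\prod_{i,e}\Big(1+(2\Delta+1)^{4\nu}\,2^{k(\Delta-t_{ie})-2w_{ie}}\Big)\le2^{H(\Omega)-nm-nw_0-k\mu(\hat q,\hat q')+O(n)} .
\]
For the last step, each exponent is nonnegative since $\Delta\ge6\nu$, and $\sum t_{ie}=n\nu+\mu$ and $\sum w_{ie}=nw_0$.

There are only $\Delta^{2n\nu}=2^{O(n)}$ pairs $(\hat q,\hat q')$. Summing over them, we get $\E[2^{k\mu}\mathcal C]\le2^{H(\Omega)-nm-nw_0+O(n)}$ for the pair actually used in $\bF$ and $\bF'$, although this pair depends on the seeds. By Jensen's inequality,
\[
H(\Omega|V,S,S',G,G',\bF,\bF')\le\E\log\mathcal C\le H(\Omega)-nm-nw_0-k\,\E\mu+O(n).
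\]
By \eqref{eq:dec} and \eqref{eq:equiv}, the left side is at least $H(\Omega)-nm-H(G'|\Lambda,S,S',G)-O(n)$. Therefore
\[
H(G'|\Lambda,S,S',G)\ge nw_0+k\,\E\mu-O(n).
\]
Since $G'$ has $nw_0$ bits, this proves the first assertion. It also gives $k\,\E\mu=O(n)$ and $H(G|\Lambda,S)\ge nw_0-O(n)$.

Correct claims at the same point coincide, so $H(\bF|\bF')\le n\nu\log\Delta+k\,\E\mu=O(n)$. Lemma \ref{lem:std}(c) and \eqref{eq:dec} now give $H(\bF|\Lambda,S,S')=O(n)$. The claims $\bF$ impose $n\nu$ independent linear conditions over $\F$ on $\Xi$. Hence
\[
H(\Xi|\Lambda)\le H(\Xi)-n\nu k+O(n).
\]
On the other hand,
\[
H(\Omega|\Lambda)=H(\Omega|\Lambda,S,G)+H(G|\Lambda,S)\ge H(\Omega)-n\nu k-O(n).
\]
Subtracting gives $H(Y|\Xi,\Lambda)\ge H(Y)-O(n)$. As $F$ is a function of $\omega$, it follows that $H(F|\Xi,V,Q)=I(Y;F|\Xi,V,Q)=O(n)$.

Each $N^u_i$ is determined by its $\Delta$ values on $\mathcal Q_u$, and $F$ samples each value with probability $1/\Delta$. Lemma \ref{lem:std}(a) gives $H(N|\Xi,V)=O(n)$, which proves the second assertion.
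\end{proof}

\subsubsection{Resampling some of the seeds}
Let $\mathcal J=[n]\times[2\nu]$ index the ports at all times. For $j=(i,p)$ put $w_j=w(p,\chi^p_i)$ and $\bar w_j=w(p,\bar\chi^p_i)$. Extend $w$ and $\bar w$ additively to sets, so that $w(\mathcal J)=\bar w(\mathcal J)=nw_0$.

A \emph{random set} $J$ may have any joint law with $\omega$. The seeds $S,S'$ are always independent of $(\omega,J)$. A subarray indexed by a set is understood to include that set, which costs $O(n)$ bits. Let $S^J$ equal $S$ on $J$ and $S'$ elsewhere. The run with seeds $S^J$ has outputs $(G_J,G'_{\mathcal J\setminus J})$. Let $\hat J$ be the set of $j$ at which the runs $S$ and $S^J$ choose the same point $\hat S_j$, and hence make the same port claim.

\begin{lemma}\label{lem:iso}
Uniformly over random sets $J\subseteq\mathcal J$,
\begin{align}
|\E\,\bar w(\hat J)-\E\, w(J)|&=O(n),\label{eq:iso}\\
H(G_J|Y,\Lambda,S,S',\psi_{\hat J})&=O(n).\label{eq:tags}
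\end{align}
\end{lemma}
\begin{proof}
Let $T$ be a collection of correct port claims, with $t_j\le2$ claims at distinct points for each $j$. Let $C$ be a function of $(\Xi,N,\Lambda,S,S',J,\hat J)$ that determines $\psi_j$ whenever $t_j>0$. The values of $Y_j$ at two distinct points are free coordinates of $Y_j$. So, given $C$, the claims fix $\sum_jt_j\bar w_j$ bits of $Y$. By Lemma \ref{lem:two}, $H(Y|C)\ge H(Y)-O(n)$. Thus
\begin{equation}\label{eq:cost}
I(Y;T|C)\ge\E\sum_jt_j\bar w_j-O(n).
\end{equation}

First let $T$ consist of all port claims of the runs $S$ and $S^J$, and let $C=(\Xi,N,\Lambda,S,S')$. By \eqref{eq:cost} and \eqref{eq:dec},
\[
2nw_0-\E\,\bar w(\hat J)-O(n)\le H(T|\Lambda,S,S')\le H(G,G'_{\mathcal J\setminus J}|V)+O(n)\le2nw_0-\E\, w(J)+O(n).
\]
Hence $\E\,\bar w(\hat J)\ge\E\, w(J)-O(n)$.

Next let $T=\bG_{\hat J}$, the claims common to both runs. By Lemma \ref{lem:two}, the outputs of these runs have mutual information $O(n)$ given $(\Lambda,S,S',G_J)$. Lemma \ref{lem:std}(c) and \eqref{eq:dec} give $H(T|\Lambda,S,S',G_J)=O(n)$. With $C=(\Lambda,S,S',J,\psi_{\hat J})$, inequality \eqref{eq:cost} yields
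\[
\E\,\bar w(\hat J)\le I(Y;G_J|C)+O(n)\le\E\, w(J)-H(G_J|Y,C)+O(n).
\]
Together with the lower bound on $\E\,\bar w(\hat J)$, this proves both assertions.
\end{proof}

\subsubsection{Extracting permutations}
The next lemma shows that \eqref{eq:iso} forces most claims to follow a single seed. It is a variant, for functions with many values, of the theorem of Friedgut, Kalai and Naor \cite{FKN}. Appendix \ref{app:dict} proves it.

\begin{lemma}\label{lem:dict}
Let $\beta$ be any function of $S$. For fixed $J\subseteq\mathcal J$ let $\alpha(J)=\Pr\{\beta(S)=\beta(S^J)\}$, and let $\bar\alpha$ be the average of $\alpha(J)$ over all $J$. Put $\epsilon=2-4\bar\alpha+3\alpha(\emptyset)$. Then $\epsilon\ge0$, and there is $j\in\mathcal J$ with $|\alpha(J)-\mathbf 1\{j\in J\}|\le10\epsilon$ for all $J$.
\end{lemma}

\begin{lemma}\label{lem:perm}
There are permutations $\pi_p$ of $[n]$, determined by $\omega$, such that for every port $p$ and every random set $J\subseteq[n]$,
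\begin{align}
\E\,\big|\{i:\bar\chi^p_{\pi_p(i)}\ne\chi^p_i\}\big|&=O(n/k),\label{eq:color}\\
H(\phi^p_J\,|\,\psi^p_{\pi_pJ},Y,\Lambda)&=O(n).\label{eq:copy}
\end{align}
\end{lemma}
\begin{proof}
For each $\omega$ and $j$, apply Lemma \ref{lem:dict} to $\beta=\hat S_j$. This gives a number $\epsilon_j\ge0$ and an index $\tau(j)$. Using \eqref{eq:iso} for the empty set and for an independent uniform set, we get $\E\sum_j\bar w_j\epsilon_j=O(n)$. Since $\bar w_j>k/2$, it follows that $\E\sum_j\epsilon_j=O(n/k)$. So for every random $J\subseteq\mathcal J$,
\begin{equation}\label{eq:tau}
\E\,|\hat J\mathbin{\triangle}\tau^{-1}J|=O(n/k),
\end{equation}
and therefore $|\E\,\bar w(\tau^{-1}J)-\E\, w(J)|=O(n)$.

Apply this to $J=\{j:\bar w(\tau^{-1}j)>w_j\}$ and to its complement. We obtain $\E\sum_j|\bar w(\tau^{-1}j)-w_j|=O(n)$. Every nonzero term is at least $k/(12\nu)$, so on average only $O(n/k)$ terms are nonzero.

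Suppose that the term of $j=(i,p)$ is zero. All weights lie in $(k/2,k]$, so $j$ has exactly one preimage. The weights are distinct, so this preimage is $(i',p)$ for some $i'$ with $\bar\chi^p_{i'}=\chi^p_i$. Put $\pi_p(i)=i'$, and extend this injective partial map to a permutation. This proves \eqref{eq:color}. Moreover $\tau$ agrees with $(i',p)\mapsto(\pi_p^{-1}(i'),p)$ outside a set of mean size $O(n/k)$.

Now let $J\subseteq[n]$ and apply \eqref{eq:tags} and \eqref{eq:tau} to $J\times\{p\}$. Each $\psi_j$ has at most $2\Delta k$ bits, so changing $O(n/k)$ indices costs $O(n)$ bits. After this change $S'$ is independent of all remaining variables, and
\begin{equation}\label{eq:onerun}
H(G^p_J\,|\,\psi^p_{\pi_pJ},Y,\Lambda,S)=O(n).
\end{equation}
Take $t=4\Delta+4$ independent runs. For fixed $\omega$ and $i$, consider the pairs $(\tilde M,\tilde\phi)$ with $\tilde\phi\ne\phi^p_i$ that give the same $G_i^p$ in all runs. Their mean number is at most
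\[
2^{k(2\Delta+2)}\big((2\Delta+1)2^{-k/2}\big)^t=(2\Delta+1)^t .
\]
By Jensen's inequality, $\phi^p_J$ has entropy $O(n)$ given $V$, the seeds, and the arrays $G^p_J$ of the $t$ runs. Applying \eqref{eq:onerun} to each run proves \eqref{eq:copy}.
\end{proof}

\subsubsection{The permutations pass the test}
Put $\sigma_e=\pi_e$ for $e\in\mathcal E$. The arrays $Y$ and $F$ have $5\nu kn$ bits in total, and $H(Q)=O(n)$. Hence, when $k$ is large enough in terms of the test, $\rho$ and $\Delta$, \eqref{eq:copy} and \eqref{eq:equiv} give
\begin{equation}\label{eq:coarse}
H(\phi^p_J\,|\,\psi^p_{\pi_pJ},V)\le6\nu kn,\qquad H(\Xi|V)\ge H(\Xi)-4\nu kn .
\end{equation}
Below, $c_0$ is an absolute constant that may change from line to line. Write $T\preceq T'$ if $H(T|T',V)\le c_0\nu kn$, and $T\equiv T'$ if this holds in both directions. These relations may be chained a bounded number of times. An atom has $\Delta k$ bits and a subset of $[n]$ has $n$ bits. So the second bound in \eqref{eq:coarse} has two consequences for arrays indexed by boundedly many random sets.
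\begin{enumerate}
\item[(F1)] If $\xi^a_J\preceq(\xi^a_{J'},(\xi^e)_{e\ne a})$, then $\E|J\setminus J'|\le c_0\nu n/\Delta$. Indeed, describing the two sets, then all atoms outside $\xi^a_{J\setminus J'}$, and then the rest, shows that $H(\Xi|V)\le H(\Xi)-\Delta k\,\E|J\setminus J'|+c_0\nu kn$.
\item[(F2)] Let $T$ consist of $t$ distinct entries of $\Xi$ and let $T'$ consist of $t$ entries of $N$, where $t$ may be random. If $T\preceq T'$, then $T\equiv T'$. Indeed, $H(T|V)\ge\Delta k\,\E t-c_0\nu kn$ and $H(T'|V)\le\Delta k\,\E t+c_0n$.
\end{enumerate}
By \eqref{eq:coarse} for the port $e$ and by (F2), every random set $J$ satisfies
\begin{equation}\label{eq:slot}
N^e_J\equiv\xi^e_{\sigma_e^{-1}J}.
\end{equation}

Now let $J$ be a uniform subset of $[n]$, independent of $\omega$. For permutations $\pi,\pi'$ determined by $\omega$, we have $\E|\pi^{-1}J\setminus\pi'^{-1}J|=\frac14\E|\{i:\pi(i)\ne\pi'(i)\}|$. Write $\pi\approx\pi'$ if this is at most $c_0\nu n/\Delta$.

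\emph{Relations:} Let $r=(a,b,c)$, $\pi=\pi_r$ and $\pi'=\pi_{r^*}$. Apply \eqref{eq:coarse} to the ports $r$ and $r^*$, and then use \eqref{eq:slot} and (F2). The atoms involved are distinct because $a\notin\{b,c\}$. We get
\[
\big(\xi^a_{(\pi\sigma_a)^{-1}J},\ \xi^b_{\pi^{-1}J}\big)\equiv(N^r_J,N^b_J),\qquad\big(\xi^a_{\pi'^{-1}J},\ \xi^c_{\pi'^{-1}J}\big)\equiv(N^r_J,N^c_J).
\]
Combining these with \eqref{eq:slot} gives
\begin{align*}
\xi^b_{\sigma_b^{-1}J}&\preceq N^b_J\preceq(\xi^b_{\pi^{-1}J},\xi^a),\\
\xi^c_{\sigma_c^{-1}J}&\preceq N^c_J\preceq(\xi^c_{\pi'^{-1}J},\xi^a),\\
\xi^a_{\pi'^{-1}J}&\preceq(N^r_J,N^c_J)\preceq(\xi^a_{(\pi\sigma_a)^{-1}J},\xi^b,\xi^c).
\end{align*}
By (F1), $\sigma_b\approx\pi$, $\sigma_c\approx\pi'$ and $\pi'\approx\pi\sigma_a$. Hence $\sigma_c\approx\sigma_b\sigma_a$.

\emph{Fixed points:} Let $J_e=\{i:\chi^e_i=\bar\chi^e_i\}$. By \eqref{eq:color}, $\sigma_e$ fixes on average $O(n/k)$ points outside $J_e$. On $J_e$ we have $N^e_i=\xi^e_i$, so \eqref{eq:slot} gives
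\[
\xi^e_{\sigma_e^{-1}(J\cap J_e)}\preceq N^e_{J\cap J_e}\preceq\xi^e_J .
\]
By (F1),
\[
\tfrac14\E\,|\{i\in J_e:\sigma_e(i)\ne i\}|=\E\,|\sigma_e^{-1}(J\cap J_e)\setminus J|\le c_0\nu n/\Delta .
\]
At a point $i$ that is exceptional for no $e$, we have $\{e:\sigma_e(i)=i\}=\{e:i\in J_e\}\in\mathcal F$.

Summing over $\mathcal L$ and $\mathcal E$, the expected defect of $(\sigma_e)$ is at most $c_0\nu^2/\Delta+O(1/k)$. Choose first $\Delta$ and then $k$ so that each term is less than $\lambda/2$ and \eqref{eq:coarse} holds. These choices are computable and do not depend on $n$. Some value of $\omega$ then gives defect less than $\lambda$. This completes the proof of Theorem \ref{thm:red}.\hfill$\square$

\section{Special Cases}
\label{sec:special}
\subsection{Deterministic Function Cribbing}
If $Z=g(A)$, then
\[
I(X;U,V)-I(V;Z|U)=I(X;U,V,Z)-H(Z|U)+H(Z|X,U,V)\ge I(X;U,Z)-H(Z|U).
\]
Equality holds for $V=Z$, which also minimizes the right side of \eqref{eq:sum}. So Theorems \ref{thm:sc} and \ref{thm:c} reduce to Theorems 3--6 of \cite{APW}. In the non-causal case, taking $V=(Z,B)$ in $\mathcal H_1$ gives the region of Theorem 2 of \cite{APW}. Thus $\mathcal R^{nc}=\mathcal H_1$ for every deterministic crib.

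\subsection{Hybrid Coding of Finite Order}
With noise, no fixed number of letters suffices. The following corollary does not rely on \cite{BCLV,BCV}.

\begin{corollary}
For all integers $n_0,\rho\ge1$ there is an instance in which a code of length $n_0+1$ attains zero distortions with $R_0=0$, while zero distortions in $\mathcal H_1\cup\dots\cup\mathcal H_{n_0}$ require $R_0>\rho$.
\end{corollary}
\begin{proof}
Take $\mathcal E=\{g,0,1,\dots,n_0\}$, the triples $(t-1,g,t)$ for $t\in[n_0]$, and $\mathcal F=\{\{0\}\}$. Defect 0 means that $\sigma_t=\sigma_g^t$ for all $t$ and that every cycle of $\sigma_g$ is longer than $n_0$. This is possible for $n=n_0+1$. For $n\le n_0$ it is impossible, so the defect is at least $1/n_0$. Apply Theorem \ref{thm:red} with $\lambda=1/n_0$.
\end{proof}
The case $n_0=1$ shows that the inner bound of \cite{CS} is not tight. It is beaten by a code that exchanges data between two consecutive times.

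\subsection{The Case $R_0=0$}
With $R_0=0$ and $R_1=\log|\mathcal X|$, Decoder 1 acts as an encoder that knows the source. This is the point-to-point coordination problem of \cite{CS,LT2}, which asks for the achievable limiting joint types of $(X^n,A^n,Z^n,B^n)$. In non-causal state communication \cite{SCCK}, the channel $W'(z|x,a)$ also depends on the state $x$, and the only goal is to minimize the distortion between $X^n$ and $B^n$.

\begin{corollary}
Given a rational instance and a rational accuracy, no algorithm computes to that accuracy either of the following:
\begin{enumerate}
\item[(a)] the infimum of a linear cost over the non-causal empirical coordination region;
\item[(b)] the least distortion in non-causal state communication, even with no input cost and no message.
\end{enumerate}
\end{corollary}
\begin{proof}
Take the instance and the $\delta$ of Theorem \ref{thm:main}. For (a), use the cost $d_1+d_2$. If the machine halts, repeating the code of Theorem \ref{thm:red}(i) gives a limiting joint type of cost 0. Otherwise every achievable joint type has cost at least $\delta$.

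For (b), choose $a_0(x)$ with $d_1(x,a_0(x))=0$. Let $W'(\cdot|x,a)$ be $W(\cdot|a)$ if $d_1(x,a)=0$, and $W(\cdot|a_0(x))$ otherwise. Codes for $W'$ correspond to cribbing codes with $R_0=0$, $R_1=\log|\mathcal X|$ and $D_1=0$. So the least value of $D_2$ is 0 if the machine halts, and at least $\delta$ otherwise. In both cases accuracy $\delta/3$ would decide halting.
\end{proof}

\section{Conclusion}
\label{sec:conc}
When the crib passes through an arbitrary memoryless channel, the strictly-causal and causal rate regions are single-letter, and the non-causal region is uncomputable. The instances behind the last result have very large alphabets. The result therefore leaves room for exact formulas for particular channels, such as binary symmetric or erasure cribbing, which we have not determined.

\appendices
\section{Proof of Lemma \ref{lem:tests}}
\label{app:tests}
A \emph{subgroup test} \cite{BCLV} is a probability distribution on finitely many challenges $(K,D)$. Here $K$ is a finite subset of a fixed finitely generated free group, and $D$ maps subsets of $K$ to $\{0,1\}$. The \emph{value} of an action of the free group on $[n]$ is the probability that $D(K\cap\mathrm{Stab}(i))=1$, for a random challenge and a uniform $i$. We use the following result. It is the second main theorem of \cite{BCLV}, which turns tailored games into subgroup tests, combined with \cite[Theorem 7.4]{BCLV}, which is proved in \cite{BCV}.
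\begin{quote}
\emph{From a Turing machine one can compute a subgroup test and a rational $\lambda_0>0$ such that, if the machine halts, some finite action has value $1$, and otherwise every finite action has value at most $1-\lambda_0$.}
\end{quote}

Discard the challenges of probability zero. Let $h\ge2$ bound the lengths of the reduced words in the remaining ones. Call the generators and their inverses \emph{letters}. Let $\mathcal E$ consist of all strings of at most $h$ letters, including the empty string $\varnothing$, and a duplicate $s'$ of each letter $s$. Let $\mathcal L$ consist of the triples $(\varnothing,s,s')$ and $(x,s',sx)$, for letters $s$ and strings $x$ with $1\le|x|<h$. Let $\mathcal F$ consist of the subsets that contain $\varnothing$ and every string $s^{-1}s$, and that pass every challenge.

An action of value 1 gives permutations of defect 0. Conversely, suppose that $(\sigma_e)$ has defect $\eta$. In the normalized Hamming distance $d$, which is invariant under composition on either side, we get successively
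\[
d(\sigma_\varnothing,\mathrm{id})\le\eta,\quad d(\sigma_{s'},\sigma_s)\le2\eta,\quad d(\sigma_{sx},\sigma_s\sigma_x)\le3\eta,\quad d(\sigma_{s^{-1}},\sigma_s^{-1})\le4\eta .
\]
Let each generator $s$ act by $\sigma_s$. Then each string $x$ acts within distance $7h\eta$ of $\sigma_x$, so this action has value at least $1-(1+7h|\mathcal E|)\eta$. Take $\lambda=\lambda_0/(1+7h|\mathcal E|)$.

If $\mathcal F$ turns out to be empty, the machine does not halt. In that case output $\lambda=1$ and the test with $\mathcal E=\{a,b,c\}$, $\mathcal L=\{(a,b,c)\}$ and $\mathcal F=\{\{a,b\}\}$, for which no point is ever good.\hfill$\square$

\section{Proof of Lemma \ref{lem:core}}
\label{app:keys}
Let $V_0$ be the auxiliary variable in the definition of $\mathcal H_n$. By Lemma \ref{lem:std}(b), we may adjoin to $V_0$ a variable independent of $(X^n,V_0)$ so that $A^n$ becomes a function of $(X^n,V_0)$. This does not increase $I(X^n;V_0)-I(V_0;Z^n)$.

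Write $Z^n=(\Sigma,\Pi)$, where $\Sigma=(Q,S,\theta)$ is the array of seeds and $\Pi=(F,G,\kappa_\theta)$ has $n(m+\ell)$ bits. Since $I(V_0;Z^n)\le n(m+\ell)-H(\Pi|V_0,\Sigma)$, the rate constraint gives $I(X^n;V_0)+H(\Pi|V_0,\Sigma)\le n(m+\ell+\rho)$.

\emph{Repairing Decoder 1:} Replace each $A_i$ with $d_1(X_i,A_i)=1$ by a symbol $a_0(X_i)$ of distortion zero. Keep the seeds and $B^n$ unchanged. The old and new $\Pi$ differ at no more than $\delta n$ times on average. So each has entropy at most $n+\delta n(m+\ell)=2n$ given the other. For the new crib,
\begin{equation}\label{eq:budget}
I(X^n;V_0,Z^n)=I(X^n;V_0)+H(\Pi|V_0,\Sigma)\le n(m+\ell+\rho+2),
\end{equation}
and $H(B^n|V_0,Z^n)\le2n$. Let $\gamma_i$ be the configuration in the repaired $A_i$, and let $K$ be the array of all keys.

\emph{Repairing Decoder 2:} Let $\mathcal I$ be the set of times at which $d_2(X_i,B_i)=0$ but the claims are not correct for $\gamma_i$. For $i\in\mathcal I$ choose $\gamma'_i\ne\gamma_i$ whose key with index $\hat\theta_i$ equals $\hat\kappa_i$. For other $i$ put $\gamma'_i=\gamma_i$. Then $(Z^n,B^n,\gamma^n,\gamma'^n)$ determines the positions and values of $n+|\mathcal I|$ distinct keys. By \eqref{eq:budget},
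\[
\ell(n+\E|\mathcal I|)\le I(K;V_0,Z^n,B^n,\gamma^n,\gamma'^n)\le n(m+\ell+\rho+4+2L).
\]
Hence $\E|\mathcal I|\le n/(8\nu k)$. Also $\delta\le1/(8\nu k)$. So the claims are incorrect for $\gamma_i$ at no more than $2n/(8\nu k)$ times on average. At those times replace them by correct claims, using a fixed rule. The claims of one time take at most $8\nu k$ bits. Counting $B^n$, the set of repaired times and the new claims, we get
\begin{equation}\label{eq:five}
H(\bF,\bG|V_0,Z^n)\le2n+n+2n .
\end{equation}

\emph{Removing the keys:} Let $V_1=(V_0,\theta,\kappa_\theta)$ and $\iota=I(K;V_0|\Omega)$. By the chain rule, the left side of \eqref{eq:budget} equals
\[
I(\Omega;V_1)+H(F,G|V_1,Q,S)+\big[\iota+H(\kappa_\theta|\theta,V_0,\Omega)\big].
\]
The array $K$ is determined by $\gamma^n$, the selected rows $\kappa$, and the remaining $H(K)-nL\ell$ key bits. Hence $H(\kappa|V_0,\Omega)\ge nL\ell-nL-\iota$. By Lemma \ref{lem:std}(a), the bracket is at least $\iota+n\ell-n-\iota/L\ge n\ell-n$. Therefore
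\[
I(\Omega;V_1)+H(F,G|V_1,Q,S)\le n(m+\rho+3).
\]

Form $V$ from $V_1$ in two steps, both independent of $(Q,S)$. First use Lemma \ref{lem:std}(b) to adjoin a variable independent of $(\Omega,V_1)$ that, together with $(\Omega,V_1)$, determines $K$. Then adjoin all the colors. The first term above grows by $O(n)$, and the second does not grow. The configurations are now functions of $(V,\Omega)$, so the sum of the two terms equals $I(\Omega;\Lambda,S,G)$. This proves \eqref{eq:equiv}. The claims are functions of $(V,\Omega,Q,S)$. Finally $(\Lambda,S,G)$ determines $(V_0,Z^n)$, so \eqref{eq:five} gives \eqref{eq:dec}.\hfill$\square$

\section{Proof of Lemma \ref{lem:dict}}
\label{app:dict}
Let $f(S)$ be the standard unit vector indexed by $\beta(S)$. Let $f=\sum_{T\subseteq\mathcal J}f_T$ be its Efron--Stein decomposition \cite[Chapter 8]{OD}. The components are orthogonal, and $\E[f|S_J]=\sum_{T\subseteq J}f_T$. Put $p_T=\E\|f_T\|^2$ and $\zeta=\sum_jp_{\{j\}}$. Then
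\[
\sum_Tp_T=1,\qquad\alpha(J)=\E\big\|\E[f|S_J]\big\|^2=\sum_{T\subseteq J}p_T .
\]
Thus $\bar\alpha=\sum_T2^{-|T|}p_T\le\frac14+\frac34p_\emptyset+\frac14\zeta$. This says that $0\le p_\emptyset\le1-\zeta\le\epsilon$.

Fix $J$ and let $u=\E[f|S_J]$ and $v=\E[f|S_{\mathcal J\setminus J}]$. These are independent random probability vectors, and $\E\langle u,v\rangle=p_\emptyset$. The function $f-u-v$ consists of $-f_\emptyset$ and the components $f_T$ for which $T$ meets both $J$ and its complement. So $\E\|f-u-v\|^2\le1-\zeta\le\epsilon$. With $b=\beta(S)$, we have pointwise
\[
\|u\|^2\|v\|^2\le u_b^2v_b^2+\sum_{b'\ne b}(u_{b'}^2+v_{b'}^2)\le\langle u,v\rangle+\|f-u-v\|^2 .
\]
Taking expectations gives $\alpha(J)\alpha(\mathcal J\setminus J)\le2\epsilon$. Averaging over $J$ gives $\frac14\sum_{j\ne j'}p_{\{j\}}p_{\{j'\}}\le2\epsilon$. Therefore
\[
\max_jp_{\{j\}}\ge\sum_jp_{\{j\}}^2\ge\zeta^2-8\epsilon\ge1-10\epsilon .
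\]
For a maximizing $j$, we have $\alpha(J)\ge p_{\{j\}}$ if $j\in J$, and $\alpha(J)\le1-p_{\{j\}}$ otherwise.\hfill$\square$

\end{document}
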